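\documentclass[reprint,amsmath,amssymb,nofootinbib,aps]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Are corrections to the diffeomorphism and Gauss constraints\\
removable at all orders in the deformed algebra approach?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The algebra of constraints of effective loop quantum cosmology was recently closed with holonomy corrections in the diffeomorphism and Gauss constraints. We ask whether such corrections define new theories. The known solutions are first mapped explicitly onto models in which only the Hamiltonian constraint is corrected. The question is then answered to all orders in the perturbations of a flat Friedmann universe. If the linear constraints are nondegenerate, arbitrary local first-class corrections of the two constraints can be removed, by a local canonical transformation and a recombination of the constraints, if and only if a single structure constant is nonzero. This condition holds classically and is preserved by the evolution, including at the bounce. For power series in the holonomy scale, with any number of spatial derivatives, the corrections are always removable when the background scalar field is not at equilibrium.
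\end{abstract}

\maketitle

\section{Introduction}

This article deals with the freedom available when the constraints of general relativity are deformed. In the deformed algebra approach to loop quantum cosmology, the perturbed constraints receive corrections and counterterms that depend on the background, and the algebra is required to remain first class \cite{Bojowald:2008,Cailleteau:2011,Han:2017,DeSousa:2024,DeSousa:2025}. The motivations and the notations can be found in \cite{DeSousa:2024}.\\

Most studies leave the diffeomorphism and Gauss constraints untouched. A corrected diffeomorphism constraint was tried for vector modes in \cite{Mielczarek:2011}, where it was excluded by the coupling to uncorrected matter. Th\'ezier, Barrau, Martineau, and De Sousa \cite{Thezier:2025} then showed that, within their ansatz for linear perturbations, it cannot be corrected alone but can be corrected together with the Gauss constraint. They obtained new free functions and a new equation for the background correction. The meaning of these solutions and their effect on the power spectra were left open.

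The Hamiltonian uniqueness results \cite{Hojman:1976,Gomes:2016,Cuttell:2018} do not settle this point, as they assume that the diffeomorphism constraint generates Lie derivatives. So does emergent modified gravity, where canonical transformations are used to sort out equivalent Hamiltonian constraints \cite{Bojowald:2023}. The closest results are Lagrangian. Wald \cite{Wald:1986} and Boulanger {\it et al.} \cite{Boulanger:2000} found that the gauge symmetry of a Poincar\'e-invariant spin-two field either stays linear or becomes general covariance. Beyond the first order in the coupling, they restrict the number of derivatives. The deformations of generally covariant actions were classified in \cite{Barnich:1995}. We borrow tools from this literature \cite{Barnich:2000}, but neither Lorentz invariance nor a covariant action is available here, and the coefficients are arbitrary functions of an evolving background.\\

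We first show that the solutions of \cite{Thezier:2025} are canonical transforms of the usual ones. We then drop the ansatz and the truncation, and derive a necessary and sufficient condition for the diffeomorphism and Gauss constraints to be reducible to their exact classical expressions. This condition is finally checked in the cases of physical interest. The longer calculations are given in the appendices.

\section{Corrections for linear perturbations}\label{sec:linear}

\subsection{Expression of the constraints}

We set $\kappa=8\pi G=1$ and write $K_a^i=\fc\,\delta_{ai}+\delta K_{ai}$, $E^a_i=\fp\,\delta_{ai}+\delta E_{ai}$, $\phi=\bm{\phi}+\delta\phi$, and $\pi=\bm{\pi}+\delta\pi$. Integrals are over space. For matrices, $m\cdot m'=m_{ai}m'_{ai}$ and
\begin{equation}
\widehat m_{ai}=\tfrac12\delta_{ai}m_{bb}-m_{ia}.
\end{equation}
The map $m\mapsto\widehat m$ is symmetric and invertible. It is convenient to introduce
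\begin{align}
e&=\widehat{\delta E}/\fp,\qquad \mathcal{Q}=-\delta E\cdot\widehat{\delta E},\label{eq:e}\\
P_{ai}&=\fp\,(\delta K_{ia}-\delta_{ai}\delta K_{bb})+u\,\delta E_{ai}-\bm{\pi}\,\delta_{ai}\,\delta\phi.\label{eq:P}
\end{align}
Here $u(\fc,\fp)$ is the effective diffeomorphism correction, called $h+\xi_3$ in \cite{Thezier:2025}. Its classical value is $\fc$.

With the counterterms listed in Appendix D of \cite{Thezier:2025}, the diffeomorphism and Gauss constraints are
\begin{equation}\label{eq:DG}
\mathcal{D}^{(1)}_i=-\partial_aP_{ai},\qquad \mathcal{G}^{(1)}_j=L\,\varepsilon_{aij}P_{ai},
\end{equation}
where $L\neq0$ is a constant. Let $g(\fc,\fp)$ be the background correction, $A=g\,\partial_\fc g$, and $\Omega=\partial_\fc A$. The Hamiltonian density is\footnote{The factor $1/2\kappa$ is included in the geometrical terms, and the matter terms have their standard normalization.}
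\begin{align}
\mathcal{H}^{(0)}={}&-3\sqrt{\fp}\,g^2+\frac{\bm{\pi}^2}{2\fp^{3/2}}+\fp^{3/2}V,\\
\mathcal{H}^{(1)}={}&-2\sqrt{\fp}A\,\delta K_{aa}-\frac{3g^2-2uA}{2\sqrt{\fp}}\,\delta E_{aa}+\dots,\label{eq:H1}\\
\mathcal{H}^{(2)}={}&\frac{\sqrt{\fp}\,\Omega}{2}\left[\delta K_{ai}\delta K_{ia}-(\delta K_{aa})^2\right]\notag\\
&-\frac{2A-u\Omega}{\sqrt{\fp}}\,\delta K\cdot\delta E+q_u\mathcal{Q}+\dots\label{eq:H2}
\end{align}
The omitted terms contain neither $u$ nor $\delta K$. The counterterms $\alpha_7$, $\alpha_8$, and $\beta_9,\dots,\beta_{12}$ combine into
\begin{equation}\label{eq:qu}
q_u=\frac{u^2\Omega-2uA}{2\fp^{3/2}}-\frac{\dot u}{2\fp},
\end{equation}
where the dot is the derivative along the background flow,
\begin{align}
\dot\fp&=2\sqrt{\fp}A,\\
\dot\fc&=-\frac{g^2+4\fp g\partial_\fp g}{2\sqrt{\fp}}-\frac{\bm{\pi}^2}{4\fp^{5/2}}+\frac{\sqrt{\fp}\,V}{2}.
\end{align}

\subsection{Removal of the corrections}

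The constant $L$ is absorbed in the Gauss multiplier. Let $w=u-\fc$, and consider the canonical transformation generated by
\begin{equation}\label{eq:W}
\mathbb{W}=\frac{w}{2\fp}\int\mathcal{Q}.
\end{equation}
At the order considered, the only perturbation that changes is
\begin{equation}
\delta K'=\delta K-w\,e.
\end{equation}
The background variables change by quadratic terms, which add $-\frac{d}{dt}(w/2\fp)\int\mathcal{Q}$ to $\int\mathcal{H}^{(0)}$.

We substitute $\delta K=\delta K'+we$ and use
\begin{equation}
e_{aa}=\frac{\delta E_{aa}}{2\fp},\qquad e_{ia}-\delta_{ai}e_{bb}=-\frac{\delta E_{ai}}{\fp}.
\end{equation}
This replaces $u$ by $\fc$ in Eqs.~(\ref{eq:P}) and (\ref{eq:H1}), and in the mixed term of Eq.~(\ref{eq:H2}). The coefficient of $\mathcal{Q}$ becomes
\begin{equation}
q_u+\frac{w^2\Omega}{2\fp^{3/2}}+\frac{w(2A-u\Omega)}{\fp^{3/2}}=q_\fc-\frac{d}{dt}\frac{w}{2\fp}.
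\end{equation}
The last term is exactly the one needed to express $\mathcal{H}^{(0)}$ in the new background variables. All three constraints therefore take the form they have for $u=\fc$.\\

In particular, closure cannot restrict $u$. The condition $(\tilde g-A)(1-\partial_\fc u)=0$, Eq.~(40) of \cite{Thezier:2025}, is not needed. It comes from the term $6\tilde g\beta_9$ in the anomaly $\mathcal{A}_{18}^{\{\mathbb{H},\mathbb{H}\}}$, which should read $6(\tilde g+\alpha_1)\beta_9$. Indeed, the printed anomaly evaluates to $6(A-\tilde g)(\partial_\fc u-1)$, and this is canceled by $6\alpha_1\beta_9$.

The equation found for $g$ in \cite{Thezier:2025} is
\begin{equation}\label{eq:pde}
(g-2\fp\partial_\fp g)\,\partial_\fc^2g+2\fp\,(\partial_\fc g)\,\partial_\fc\partial_\fp g=0.
\end{equation}
It states that the $\fc$ derivative of $(g-2\fp\partial_\fp g)/\partial_\fc g$ is one. This ratio stays smooth at simple zeros of $\partial_\fc g$, where Eq.~(\ref{eq:pde}) makes the numerator vanish. It thus equals $\fc+m(\fp)$. Let $f(\fp)$ solve $f-2\fp\,df/d\fp=m$. After the canonical shift $\fc'=\fc+f(\fp)$,
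\begin{equation}
g-2\fp\partial_\fp g-\fc'\partial_{\fc'}g=0,
\end{equation}
which is the older condition of \cite{Han:2017,DeSousa:2024}, solved by $g=\sqrt{\fp}\,\Gamma(\fc'/\sqrt{\fp})$. The shift preserves the form of Eqs.~(\ref{eq:DG})--(\ref{eq:qu}), so $u$ can then be set to $\fc'$.

The models of \cite{Thezier:2025} are therefore those of \cite{DeSousa:2024} in other variables. As the triad, the scalar field, the lapse, and the shift are unchanged, their gauge-invariant equations and power spectra are the same.\\

It can also be noticed that replacing $\delta E$ by its symmetric part in Eq.~(\ref{eq:W}) turns the usual model into a first-class one, outside the ansatz of \cite{Thezier:2025}, with a corrected diffeomorphism constraint and a classical Gauss constraint. Which constraints look corrected thus depends on the variables. The invariant question is whether some corrections survive every canonical transformation.

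\section{Corrections at all orders}\label{sec:all}

\subsection{Expression of the constraints}

We now consider general constraints
\begin{equation}
\bT[\theta]=\int\left(\delta N\,\mathcal{H}+N^a\mathcal{D}_a+\Lambda^i\mathcal{G}_i\right)=\sum_{n\geq1}\bT^{(n)}[\theta],
\end{equation}
with $\theta=(\delta N,N^a,\Lambda^i)$, around a background satisfying $\mathcal{H}^{(0)}=0$. When $\delta N=0$, we write $\bC[\eta]$, with $\eta=(N^a,\Lambda^i)$. The order $n$ counts the perturbations and not the multipliers, and the sum is a formal series. The perturbations are smooth, with compact support in $\mathbb{R}^3$.

The constraints are {\it local}: at each order, the densities are polynomials in the perturbations and finitely many of their derivatives. They are also {\it covariant}: there is no explicit dependence on $\mathbf{x}$, and indices are contracted with $\delta_{ab}$ and $\varepsilon_{abc}$. The coefficients are arbitrary smooth functions of $(\fc,\fp,\bm{\phi},\bm{\pi})$. The matter terms may be corrected, and parity may be broken.

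The algebra is first class if
\begin{align}
\{\bT[\theta],\bT[\theta']\}&=\bT[U(\theta,\theta')],\label{eq:closure}\\
\partial_t\bT[\theta]+\Big\{\bT[\theta],\sum_{n\geq2}\int\mathcal{H}^{(n)}\Big\}&=\bT[B\theta],\label{eq:evolution}
\end{align}
where $U=\sum_{n\geq0}U^{(n)}$ and $B=\sum_{n\geq0}B^{(n)}$ are differential operators with local coefficients. No form is imposed on them. The bracket acts on the perturbations, and $\partial_t$ acts on the background.\footnote{The background bracket carries the inverse of the fiducial volume, which is sent to infinity. It survives only against $\int\mathcal{H}^{(0)}$, where it gives $\partial_t$. The usual anomaly equations enforce Eq.~(\ref{eq:closure}) at order zero and Eq.~(\ref{eq:evolution}) at order one.}

Two sets of constraints are {\it equivalent} if they are related by canonical transformations fixing the background and by recombinations $\bT[\theta]\to\bT[M\theta]$, with $M$ a field-dependent differential operator. These maps and their inverses must be local and covariant. They identify the constraint surfaces and the gauge orbits. Their dependence on the background only adds a local term to the generator of the evolution, as in Sec.~\ref{sec:linear}.\\

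A background is called {\it regular} if the linear constraints are equivalent to the normal form
\begin{align}
\bT^{(1)}[\theta]&=\int\left(\delta N\,\varpi+P\cdot\delta_\eta e\right),\label{eq:normal}\\
\delta_\eta e_{ai}&=\partial_aN_i+\varepsilon_{aij}\Lambda_j,
\end{align}
where $(e,P)$ and $(\varphi,\varpi)$ are canonical pairs. The linear gauge transformation $\delta_\eta=\{\,\cdot\,,\bC^{(1)}[\eta]\}$ then acts on $e$ only. We assume Eq.~(\ref{eq:normal}) for now. It is shown in Sec.~\ref{sec:cases} to be a mild nondegeneracy condition.

The classical constraints $\bC_\cl$ are given by
\begin{align}
\mathcal{D}^\cl_a&=E^b_i\partial_aK^i_b-\partial_b(E^b_iK^i_a)+\pi\partial_a\phi,\label{eq:Dcl}\\
\mathcal{G}^\cl_i&=\varepsilon_{ijk}K^j_aE^a_k.\label{eq:Gcl}
\end{align}
They stop at second order. Their linear part is that of Eq.~(\ref{eq:normal}) in the canonical variables (\ref{eq:e}) and (\ref{eq:P}), with $u=\fc$, $\varphi=\delta\phi$, and $\varpi=\delta\pi-\bm{\pi}e_{aa}$. We identify these variables with those of the normal form. The classical algebra is written $\{\bC_\cl[\eta],\bC_\cl[\eta']\}=\bC_\cl[[\eta,\eta']]$.

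\subsection{Removal of the corrections}\label{sec:removal}

\subsubsection{The structure constant $\zeta$}

The multipliers for which $\bT^{(1)}[\theta]$ vanishes identically will be called Killing parameters, and denoted by $X,Y,\dots$ They have $\delta N=0$ and $\delta_Xe=0$. They are spanned by the translations $\tau_a=(\mathbf{n}_a,0)$ and the rotations $\rho_a=(\mathbf{x}\times\mathbf{n}_a,\mathbf{n}_a)$, where $\mathbf{n}_a$ is the Cartesian basis. No nonzero Killing parameter has compact support. Their classical brackets are
\begin{equation}\label{eq:e3}
[\rho_a,\rho_b]=\varepsilon_{abc}\rho_c,\quad[\rho_a,\tau_b]=\varepsilon_{abc}\tau_c,\quad[\tau_a,\tau_b]=0.
\end{equation}
The quadratic functional $\bC_\cl[X]$ generates the Euclidean motion $X$. Any covariant functional $\bE[\eta]$, linear in $\eta$, thus satisfies
\begin{equation}\label{eq:cov}
\{\bC_\cl[X],\bE[\eta]\}=\bE[[X,\eta]].
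\end{equation}

At first order, Eq.~(\ref{eq:closure}) reads
\begin{equation}\label{eq:first}
\{\bT^{(2)}[\theta],\bT^{(1)}[\theta']\}-(\theta\leftrightarrow\theta')=\bT^{(1)}[U^{(0)}(\theta,\theta')].
\end{equation}
Taking multipliers of compact support shows that the operator $U^{(0)}$ is unique, hence antisymmetric and covariant. For two Killing parameters the left-hand side vanishes, so $U^{(0)}(X,Y)$ is again a Killing parameter.

Rotational covariance makes each of $U^{(0)}(\rho_a,\rho_b)$, $U^{(0)}(\rho_a,\tau_b)$, and $U^{(0)}(\tau_a,\tau_b)$ a combination of $\varepsilon_{abc}\rho_c$ and $\varepsilon_{abc}\tau_c$. Translational covariance means that $[\tau_d,\,\cdot\,]$ is a derivation of $U^{(0)}$. Applying it to the first of these expressions fixes the second, and applying it to the second fixes the third:
\begin{align}
U^{(0)}(\rho_a,\rho_b)&=\varepsilon_{abc}(\zeta\rho_c+\nu\tau_c),\notag\\
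U^{(0)}(\rho_a,\tau_b)&=\zeta\,\varepsilon_{abc}\tau_c,\label{eq:zeta}\\
U^{(0)}(\tau_a,\tau_b)&=0.\notag
\end{align}
Here $\zeta$ and $\nu$ depend on the background only. Classically, $\zeta=1$ and $\nu=0$.

A canonical transformation does not change $U^{(0)}$. A recombination replaces it, on Killing parameters, by
\begin{equation}\label{eq:basis}
(M^{(0)})^{-1}\,U^{(0)}(M^{(0)}X,M^{(0)}Y).
\end{equation}
The field dependence of $M$ does not contribute, as it enters through brackets with linear constraints that vanish for these parameters. Equivalent systems thus have isomorphic brackets (\ref{eq:zeta}). Their values span all the Killing parameters if and only if $\zeta\neq0$. This condition is therefore invariant, and it is necessary for the corrections to be removable. It is not empty: the linear constraints (\ref{eq:normal}) alone are first class, with $\zeta=0$.

\subsubsection{Second order}

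We now assume $\zeta\neq0$. The removal relies on the following property, proved in Appendix \ref{app:cocycle}. Let $\bA[\eta]$ be local, covariant, linear in $\eta$, and of order $n\geq2$. If
\begin{align}
\delta_\eta\bA[\eta']&\approx\delta_{\eta'}\bA[\eta],\label{eq:WZ}\\
\bA[X]&\approx0\quad\text{for all Killing parameters},\label{eq:charge}
\end{align}
then there are local covariant $\bS$ and $v$, of orders $n+1$ and $n-1$, such that
\begin{equation}\label{eq:trivial}
\bA[\eta]=\delta_\eta\bS+\bT^{(1)}[v(\eta)].
\end{equation}
The symbol $\approx$ means equality on solutions of the {\it linear} constraints, as made precise in the Appendix. If such an $\bA$ appears in $\bC^{(n)}$, the flow of $\bS$ removes the first term of Eq.~(\ref{eq:trivial}), and subtracting $\bT[v(\eta)]$ from $\bC[\eta]$ removes the second. Lower orders are unaffected.

It is shown in Appendix \ref{app:second} that linear equivalences preserving Eq.~(\ref{eq:normal}) set $\zeta=1$ and $\nu=0$, and that closure then forces
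\begin{equation}\label{eq:charge2}
\bC^{(2)}[X]\approx\bC_\cl[X].
\end{equation}
This is Eq.~(\ref{eq:charge}) for $\bA=\bC^{(2)}-\bC^{(2)}_\cl$. Equation (\ref{eq:WZ}) follows from Eq.~(\ref{eq:first}) and its classical counterpart. The second-order correction can therefore be removed.

\subsubsection{Higher orders}

Suppose that $\bE=\bC-\bC_\cl$ starts with a term $\bA$ of order $n\geq3$. Writing $U(\eta,\eta')=[\eta,\eta']+\bar U(\eta,\eta')$, one has
\begin{equation}\label{eq:defect}
\{\bC[\eta],\bC[\eta']\}-\bC[[\eta,\eta']]=\bT[\bar U(\eta,\eta')].
\end{equation}
The left-hand side starts at order $n-1$.

One can choose $\bar U$ to start at order $n-2$. To see this, integrate by parts to write the right-hand side as $\int\eta\cdot\sum_Iv_I(\eta')\,\mathcal{T}_I$, where $\mathcal{T}_I$ runs over the constraint densities and their derivatives. The $\mathcal{T}^{(1)}_I$ are linearly independent, since a relation would be a Killing parameter supported at a point. If the lowest order $k$ of the $v_I$ is less than $n-2$, then $\sum_Iv^{(k)}_I\mathcal{T}^{(1)}_I=0$. A polynomial relation of this kind between independent variables implies $v^{(k)}_I=\sum_Jm_{IJ}\mathcal{T}^{(1)}_J$, with $m_{IJ}$ antisymmetric. Subtracting $\sum_Jm_{IJ}\mathcal{T}_J$ from $v_I$ raises $k$ without changing Eq.~(\ref{eq:defect}).

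At order $n-1$, Eq.~(\ref{eq:defect}) now gives
\begin{equation}\label{eq:ordern1}
\delta_{\eta'}\bA[\eta]-\delta_\eta\bA[\eta']=\bT^{(1)}[\bar U^{(n-2)}(\eta,\eta')],
\end{equation}
which implies Eq.~(\ref{eq:WZ}).

For Killing parameters, Eq.~(\ref{eq:cov}) reduces the left-hand side of Eq.~(\ref{eq:defect}) to $\bE[[X,Y]]+\{\bE[X],\bE[Y]\}$. The last bracket starts at order $2n-2>n$, so
\begin{align}
\bA[[X,Y]]={}&\bT^{(1)}[\bar U^{(n-1)}(X,Y)]\notag\\
&+\bT^{(2)}[\bar U^{(n-2)}(X,Y)].\label{eq:ordern}
\end{align}
By Eq.~(\ref{eq:ordern1}), $\bT^{(1)}[\bar U^{(n-2)}(X,Y)]$ vanishes for all fields. Varying this identity around a solution of the linear constraints shows that $\bar U^{(n-2)}(X,Y)$, evaluated on that solution, is a Killing parameter. It has compact support because $n-2\geq1$, so it is zero. Equation (\ref{eq:ordern}) then gives $\bA[[X,Y]]\approx0$. As the brackets (\ref{eq:e3}) span all the Killing parameters, Eq.~(\ref{eq:charge}) holds and $\bA$ can be removed.

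Each order is modified by finitely many steps, so the iteration defines an equivalence. We have thus obtained the main result of this work.\\

{\it At a regular background, local covariant constraints satisfying Eq.~(\ref{eq:closure}) are equivalent, to all orders, to a set whose diffeomorphism and Gauss constraints are exactly (\ref{eq:Dcl}) and (\ref{eq:Gcl}) if and only if $\zeta\neq0$.}\\

The corrections were not assumed to be small, and no bound was put on the number of derivatives in the nonlinear terms. If closure is only known up to order $n\geq2$, the proof removes the corrections up to order $n$. Each step is either explicit or solves a linear equation whose coefficients do not depend on the background. The equivalence is thus smooth in the background wherever the reduction to Eq.~(\ref{eq:normal}) is.

\subsection{Special cases}\label{sec:cases}

\subsubsection{Classical number of derivatives at first order}\label{sec:generic}

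If $\mathcal{G}^{(1)}$, $\mathcal{D}^{(1)}$, and $\mathcal{H}^{(1)}$ contain at most zero, one, and two derivatives, covariance imposes
\begin{align}
\mathcal{G}^{(1)}_a&=z_a,\notag\\
\mathcal{D}^{(1)}_a&=\partial_bS_{ab}+\partial_as+\varepsilon_{abc}\partial_bz'_c+z''_a,\label{eq:general}\\
\mathcal{H}^{(1)}&=s'+\Delta s''+\partial_a\partial_bS'_{ab}+\partial_az'''_a.\notag
\end{align}
The letters $s$, $z$, and $S$ stand for combinations of the undifferentiated perturbations of spin 0, 1, and 2, and $\Delta$ is the Laplacian. It is shown in Appendix \ref{app:normal} that the background is regular as soon as $z\neq0$, $S$ and $S'$ are linearly independent, and $s$ and $s'$ are linearly independent.

In the models of Sec.~\ref{sec:linear}, and in general relativity, $S$ contains $\delta K$. The tensor $S'$ comes from the spatial curvature term and contains only $\delta E$, with a coefficient $1+\alpha_3$ that we take to be nonzero. If $\bm{\pi}\neq0$, then $s'$ contains $\delta\pi$ while $s\neq0$ does not. If $\bm{\pi}=0$ and $\partial_\phi V\neq0$, the same holds with $\delta\phi$. The background is therefore regular when
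\begin{equation}\label{eq:moving}
(\bm{\pi},\partial_\phi V)\neq(0,0).
\end{equation}
This includes the bounce, $A=0$, and the change of signature, $\Omega=0$.

\subsubsection{Evolution through the bounce}

One might expect $\zeta$ to go through zero at high density, as $\Omega$ does. This cannot happen along a trajectory on which the normal form can be chosen smoothly, as is the case under the conditions of Sec.~\ref{sec:generic}.

At first order, Eq.~(\ref{eq:evolution}) shows that $B^{(0)}$ maps Killing parameters to Killing parameters. The total time derivative on its left-hand side is a derivation of the bracket. Applying it to Eq.~(\ref{eq:closure}), and reasoning as for Eq.~(\ref{eq:basis}), gives
\begin{align}
\partial_tU^{(0)}(X,Y)={}&U^{(0)}(B^{(0)}X,Y)+U^{(0)}(X,B^{(0)}Y)\notag\\
&-B^{(0)}U^{(0)}(X,Y).
\end{align}
This is an infinitesimal change of basis in a six-dimensional space. The brackets (\ref{eq:zeta}) at different times are thus isomorphic. If $\zeta\neq0$ at one time, for instance in the classical regime, the corrections are removable along the whole trajectory.

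\subsubsection{Power series in the holonomy scale}

Holonomies of an inhomogeneous connection produce derivatives of all orders, even in the linear constraints. Let the constraints therefore be formal power series in a length $\lambda$, with finitely many derivatives at each order in $\lambda$ and in the perturbations. We only assume Eq.~(\ref{eq:closure}) and that general relativity is recovered at $\lambda=0$, on a background satisfying Eq.~(\ref{eq:moving}).

The normal form can be reached at $\lambda=0$. Let $\lambda^k\bA$ be the first deviation of $\bC^{(1)}$ from it. The linear constraints commute, by Eq.~(\ref{eq:closure}) at order zero, so $\bA$ satisfies Eq.~(\ref{eq:WZ}). For $n=1$, this alone implies Eq.~(\ref{eq:trivial}), as shown at the end of Appendix \ref{app:cocycle}. By induction on $k$, $\bC^{(1)}$ takes its normal form. The coefficient of $\varpi$ in $\mathcal{H}^{(1)}$ is then an operator $1+O(\lambda)$, which can be divided out. The last step of Appendix \ref{app:normal} gives $\mathcal{H}^{(1)}=\varpi$.

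Finally, $\zeta$ is nonzero at $\lambda=0$, hence invertible as a series. The arguments of Sec.~\ref{sec:removal} apply with power series as coefficients. In this setting, the corrections are removable without any further condition.

\section{Summary and conclusion}

For the models of \cite{Thezier:2025}, the results are the following:
\begin{itemize}
\item The diffeomorphism and Gauss corrections are removed by the transformation (\ref{eq:W}) and a rescaling. They have no effect on the power spectra.
\item The effective diffeomorphism correction is not restricted by closure.
\item Equation (\ref{eq:pde}) reduces to the previously known condition on $g$ after a canonical shift of $\fc$.
\end{itemize}

For general local corrections, at all orders in the perturbations:
\begin{itemize}
\item At a regular background, the classical diffeomorphism and Gauss constraints can be restored if and only if $\zeta\neq0$.
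\item This condition is preserved along regular trajectories, which can cross the bounce and the change of signature.
\item For power series in the holonomy scale, regularity and $\zeta\neq0$ follow from the classical limit and Eq.~(\ref{eq:moving}).
\end{itemize}

Under these hypotheses, no theory is lost by correcting only the Hamiltonian constraint. What was a working assumption of the approach is a consequence of anomaly freedom.\\

The statement has limits. It concerns formal series, and it does not say which corrected Hamiltonian constraints can be completed beyond linear perturbations. It is an equivalence of constrained systems, so a quantity chosen to represent the metric must be transformed along with the constraints. Nonlocal corrections, as well as curved, anisotropic, or degenerate backgrounds, are not covered and would deserve a separate study.

\onecolumngrid
\appendix

\section{Solution of the consistency conditions}\label{app:cocycle}

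\subsection{Gauge-invariant polynomials}

With $(\curl m)_{ai}=\varepsilon_{abc}\partial_bm_{ci}$, define
\begin{equation}
\omega=\widehat{\curl e},\qquad R=\mathcal{R}e=\curl\omega .
\end{equation}
Up to signs, these are the linearized spin connection and Einstein tensor. From $(\curl\delta_\eta e)_{ai}=\delta_{ai}\partial_b\Lambda_b-\partial_i\Lambda_a$, one gets
\begin{equation}\label{eq:domega}
\delta_\eta\omega_{ai}=\partial_a\Lambda_i,\qquad\delta_\eta R=0 .
\end{equation}
The operator $\mathcal{R}$ is self-adjoint and annihilates $\delta_\eta e$, so $R$ is symmetric and divergence-free.

We use the classical theorems of Saint-Venant and Beltrami (see, e.g., \cite{Arnold:2021}). On a ball, $\mathcal{R}e=0$ implies that $e$ is pure gauge, and every symmetric divergence-free tensor is of the form $\mathcal{R}\chi$. Taylor expansion gives the same statements for polynomials.

Equality in the sense of $\approx$ is defined as equality for $\varpi=0$ and $P=\mathcal{R}\chi$, with arbitrary $e$, $\chi$, and $\varphi$ of compact support. By Beltrami's theorem, these configurations realize every finite Taylor expansion allowed by the linear constraints. A local function that vanishes in this sense is therefore a combination of the $\mathcal{T}^{(1)}_I$. Since $e$ is unconstrained, $\approx$ is preserved by $\delta_\eta$ and by $\delta/\delta e$.

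Let $\mathcal{I}_m$ be the space of polynomials of degree $m$ in $R$, $P$, $\varphi$, and their derivatives, modulo $\approx$. Two properties are needed.\\

(a) {\it For $m\geq1$, a curl-free vector with components in $\mathcal{I}_m$ is the gradient of an element of $\mathcal{I}_m$.}

One has $\mathcal{I}_1=\mathcal{F}_0/\mathcal{F}_1$. Here $\mathcal{F}_0$ is the free module over $\mathbb{R}[\partial_1,\partial_2,\partial_3]$ generated by $\varphi$ and the components of the symmetric tensors $R$ and $P$. The submodule $\mathcal{F}_1$ is generated by the six divergences, and it is free because they obey no differential identity. The space $\mathcal{I}_m$ is the symmetric part of
\begin{equation}
\mathcal{I}_1^{\otimes m}=(\mathcal{F}_0\otimes\mathcal{N})/(\mathcal{F}_1\otimes\mathcal{N}),\qquad\mathcal{N}=\mathcal{I}_1^{\otimes(m-1)},
\end{equation}
where the tensor products are over $\mathbb{R}$ and derivatives act by the Leibniz rule. Each $\mathcal{F}_j\otimes\mathcal{N}$ is again free, as derivatives of the first factor can be traded uniquely for total derivatives. In a free module, curl-free vectors are gradients and divergence-free vectors are curls, by exactness of the Koszul complex of $\partial_1,\partial_2,\partial_3$.

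Lift the given vector to $\mathcal{F}_0\otimes\mathcal{N}$. The curl of the lift lies in $\mathcal{F}_1\otimes\mathcal{N}$ and is divergence-free, so it is the curl of a vector of $\mathcal{F}_1\otimes\mathcal{N}$. Subtracting this vector gives a curl-free lift, which is a gradient. Projecting and symmetrizing proves (a).\\

(b) {\it For $m\geq2$, if $b\in\mathcal{I}_m$ and $\int b\approx0$, then $b$ is the divergence of a vector with components in $\mathcal{I}_m$.}

One can take $b$ homogeneous in each of $R$, $P$, and $\varphi$. Suppose that its degree in $R$ is $r\geq1$. Let $W\in\mathcal{I}_{m-1}$ be the variational derivative of a representative of $b$ with respect to $R$, treated as a free symmetric tensor. Euler's identity gives $rb=R\cdot W$, up to a divergence of the required kind. Varying $\int b\approx0$ with respect to $e$ gives $\mathcal{R}W=0$. By (a), $(\widehat{\curl W})_{ai}=\partial_a\Lambda_i$ for some $\Lambda_i\in\mathcal{I}_{m-1}$. By Eq.~(\ref{eq:domega}), $W_{ai}-\varepsilon_{aij}\Lambda_j$ is then curl-free, so it equals $\partial_aN_i$ with $N_i\in\mathcal{I}_{m-1}$. Hence
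\begin{equation}
R\cdot W=\partial_a(R_{ai}N_i).
\end{equation}
If $b$ contains $P$, the same argument applies with $\chi$ in place of $e$. If $b$ contains only $\varphi$, its variational derivative vanishes and Euler's identity is enough.

\subsection{Proof of Eq.~(\ref{eq:trivial})}

We first reduce $\bA$ to a gauge-invariant expression, by adapting the passage from consistent to covariant anomalies of Bardeen and Zumino \cite{Bardeen:1984}. Conditions (\ref{eq:WZ}) and (\ref{eq:charge}) hold separately for each degree in $e$, so $\bA$ can be taken of degree $r$ in $e$.

By Saint-Venant's theorem, the invariant linear combinations of $e$ and its derivatives are those of $R$ and its derivatives. Complete them to a basis with variables $y^\mu$. The $\delta_\eta y^\mu$ then form a basis of the linear combinations of $\eta$ and its derivatives that vanish on Killing parameters.

Let $Z(\eta)=\delta\bA[\eta]/\delta e$. Equation (\ref{eq:charge}) gives $Z(X)\approx0$, so $Z(\eta)\approx\sum_\mu Z_\mu\,\delta_\eta y^\mu$. Varying Eq.~(\ref{eq:WZ}) with respect to $e$ gives $\delta_\eta Z(\eta')\approx\delta_{\eta'}Z(\eta)$, which means that $\partial Z_\mu/\partial y^{\mu'}$ is symmetric in $\mu$ and $\mu'$. The Poincar\'e lemma in the variables $y^\mu$ provides a local tensor $\Upsilon$ with $Z(\eta)\approx\delta_\eta\Upsilon$. Define
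\begin{equation}
\bB[\eta]=\bA[\eta]-\int\Upsilon\cdot\delta_\eta e .
\end{equation}
This functional is invariant, since
\begin{equation}
\delta_{\eta'}\bB[\eta]\approx\delta_{\eta'}\bA[\eta]-\int Z(\eta')\cdot\delta_\eta e=\delta_{\eta'}\bA[\eta]-\delta_\eta\bA[\eta']\approx0 .
\end{equation}
It also satisfies $\bB[X]=\bA[X]\approx0$. Euler's identity, $\int e\cdot Z(\eta)=r\bA[\eta]$, leads to
\begin{equation}\label{eq:BZ}
(r+1)\,\bA[\eta]\approx\delta_\eta\int e\cdot\Upsilon+\bB[\eta].
\end{equation}

It remains to deal with $\bB$. After integrating by parts, $\bB[\eta]\approx\int(N_ib_i+\Lambda_jb'_j)$. Invariance means that $b_i$ and $b'_j$ do not depend on the $y^\mu$, so they belong to $\mathcal{I}_n$. For translations, $\bB[X]\approx0$ reads $\int b_i\approx0$. By (b), $b_i=-\partial_at_{ai}$ with $t_{ai}\in\mathcal{I}_n$, and
\begin{equation}
\bB[\eta]\approx\int t\cdot\delta_\eta e+\int\Lambda_jb''_j,\qquad b''_j=b'_j-\varepsilon_{aij}t_{ai}.
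\end{equation}
For rotations, the first integral vanishes and $\Lambda$ is constant. Thus $\int b''_j\approx0$, and $b''_j=-\partial_at'_{aj}$ with $t'_{aj}\in\mathcal{I}_n$. Equation (\ref{eq:domega}) gives
\begin{equation}
\bB[\eta]\approx\delta_\eta\int\left(t\cdot e+t'\cdot\omega\right).
\end{equation}
Together with Eq.~(\ref{eq:BZ}), this shows that $\bA[\eta]\approx\delta_\eta\bS$ for all $\eta$. The density multiplying $\eta$ in the difference is then a combination of the $\mathcal{T}^{(1)}_I$, which is Eq.~(\ref{eq:trivial}). No explicit dependence on $\mathbf{x}$ has been introduced, and each choice can be made covariant by averaging over rotations.

\subsection{The case $n=1$}

Condition (\ref{eq:charge}) was used to get $Z(X)\approx0$ and to write $b_i$ and $b''_j$ as divergences. For $n=1$, both facts are automatic.

First, $Z(X)$ does not depend on the fields, and Eq.~(\ref{eq:WZ}) gives $\int Z(X)\cdot\delta_\eta e=0$ for all $\eta$ of compact support. The tensor $Z(X)$ is thus symmetric. At each point, it is also a covariant linear function of the two vectors $N$ and $\Lambda$ that determine $X$, so it is antisymmetric. It therefore vanishes.

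Second, the undifferentiated $R$, $P$, and $\varphi$ contain only spins 0 and 2. Each term of a covariant vector in $\mathcal{I}_1$ must then carry a derivative, and the vector is a divergence.

\section{Second-order constraints with Killing parameters}\label{app:second}

\subsection{Normalization of $\zeta$ and $\nu$}

The canonical rescaling $(e,P)\to(e/\zeta,\zeta P)$, followed by $\bC\to\bC/\zeta$, preserves Eq.~(\ref{eq:normal}) and divides the bracket (\ref{eq:zeta}) by $\zeta$. This sets $\zeta=1$.

Next, let $\Pi=P+\curl e$. Its components commute with each other, because the curl is self-adjoint. The flow of $\frac12\int\Pi\cdot\widehat\Pi$ is therefore exactly
\begin{equation}
e\to e+\sigma\,\widehat\Pi,\qquad P\to P-\sigma\curl\widehat\Pi,
\end{equation}
which is local, with a local inverse. By Eq.~(\ref{eq:domega}), it changes $\bC^{(1)}[N,\Lambda]$ by $-\sigma\int\Pi_{ai}\partial_a\Lambda_i=-\sigma\int P_{ai}\partial_a\Lambda_i$. The recombination $M(N,\Lambda)=(N+\sigma\Lambda,\Lambda)$ restores the normal form. As $M\rho_a=\rho_a+\sigma\tau_a$ and $M\tau_a=\tau_a$, Eq.~(\ref{eq:basis}) replaces $\nu$ by $\nu+\sigma$. The choice $\sigma=-\nu$ gives $U^{(0)}(X,Y)=[X,Y]$.

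\subsection{Proof of Eq.~(\ref{eq:charge2})}

Let $\bK_X=\bC^{(2)}[X]$. By Eq.~(\ref{eq:first}), $\{\bK_X,\bT^{(1)}[\theta]\}$ is a linear constraint. The flow of $\bK_X$ thus preserves the linear constraints, and also the linear functions that commute with them, which are built from $R$, $P$, and $\varpi$. It follows that
\begin{equation}
\{\Psi,\bK_X\}\approx\Sigma_X\Psi,\qquad\Psi=(\Psi^1,\Psi^2)=(R,P),
\end{equation}
where $\Sigma_X$ is a differential operator on pairs of symmetric divergence-free tensors. For $\bC_\cl[X]$, the corresponding operator is the Lie derivative $\mathcal{L}_X$, with $\mathcal{L}_{\tau_a}=\partial_a$.

At second order, Eq.~(\ref{eq:closure}) gives $\{\bK_X,\bK_Y\}=\bK_{[X,Y]}+\bT^{(1)}[U^{(1)}(X,Y)]$. The bracket of the last term with $\Psi$ is a linear constraint. Together with Eq.~(\ref{eq:cov}), this implies
\begin{equation}\label{eq:rep}
[\Sigma_X,\Sigma_Y]=\Sigma_{[X,Y]}=[\mathcal{L}_X,\Sigma_Y].
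\end{equation}

Any operator $O_a$ on $\Psi$ that commutes with translations and rotates as a vector is of the form $\partial_aF$, with $F$ a covariant differential operator. Indeed, a plane wave $\Psi$ of wave vector $\mathbf{k}$ contains only the helicities $0$ and $\pm2$. The components of $O_a$ orthogonal to $\mathbf{k}$ change the helicity by one unit, so they vanish. The vector $O_a\Psi$ is thus curl-free, and property (a) applies. The operator $F$ is unique, hence covariant.

In particular, $\Sigma_{\tau_a}=\partial_aF$. By Eq.~(\ref{eq:rep}), both $[\Sigma_{\rho_b},\partial_aF]$ and $[\Sigma_{\rho_b},\partial_a]$ are equal to $\varepsilon_{bac}\partial_cF$. The Leibniz rule then gives
\begin{equation}
\varepsilon_{bac}\,\partial_c(F-F^2)=\partial_a[\Sigma_{\rho_b},F].
\end{equation}
Taking $a=b$, without summation, shows that $[\Sigma_{\rho_b},F]=0$. Taking $a\neq b$ then gives $F^2=F$.

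Let $F_0$ be the part of $F$ without derivatives. By covariance, it can only mix $R$ and $P$ and add pure trace terms. The latter would not be divergence-free, so $F_0$ is a constant $2\times2$ matrix. For test tensors $m$ and $m'$,
\begin{equation}
\Big\{\int m\cdot\Psi^\alpha,\int m'\cdot\Psi^\beta\Big\}=J^{\alpha\beta}\int m\cdot\mathcal{R}m',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The flow of $\bK_{\tau_a}$ preserves this bracket. At the lowest order in derivatives, this requires $F_0J=JF_0^{T}$, so $F_0$ is a multiple of the identity. Since $F_0^2=F_0$, it is $0$ or $1$. One of the idempotents $F$ and $1-F$ thus has no derivative-free part. Such an idempotent vanishes, because squaring it would raise its lowest number of derivatives. Hence $F=0$ or $F=1$.

Now set $O_X=\Sigma_X-F\mathcal{L}_X$, which vanishes for translations. Equation (\ref{eq:rep}) gives
\begin{equation}
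[\mathcal{L}_X,O_Y]=O_{[X,Y]},\qquad[O_X,O_Y]=(1-2F)\,O_{[X,Y]}.
\end{equation}
By the first relation, $O_{\rho_a}$ commutes with translations and rotates as a vector, so $O_{\rho_a}=\partial_aF'$ for some covariant $F'$. These three operators commute with each other, and the second relation forces them to vanish.

The quadratic functional $\bK_X-F\,\bC_\cl[X]$ therefore commutes weakly with $R$ and $P$. It also commutes weakly with the constraint $\varpi$. Seen as a functional of $(e,\chi,\varphi)$, it has vanishing derivatives, so
\begin{equation}
\bK_X\approx F\,\bC_\cl[X].
\end{equation}
If $F$ were zero, $\bC^{(2)}$ itself would satisfy Eqs.~(\ref{eq:WZ}) and (\ref{eq:charge}), and could be removed entirely. Equation (\ref{eq:first}) would then give $\zeta=0$, which is impossible since $\zeta\neq0$ is invariant under equivalence. Hence $F=1$, which proves Eq.~(\ref{eq:charge2}).

\section{Normal form of the linear constraints}\label{app:normal}

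Consider Eq.~(\ref{eq:general}) under the conditions of Sec.~\ref{sec:generic}. The perturbations split into two canonical pairs of spin 0, one of spin 1, and one of spin 2. The linear constraints commute, by Eq.~(\ref{eq:closure}) at order zero.

The brackets with $\mathcal{G}^{(1)}$ force $z'$, $z''$, and $z'''$ to be multiples of $z$, and a recombination removes them. The one-derivative part of $\{\mathcal{D}^{(1)},\mathcal{H}^{(1)}\}=0$ shows that $s$ and $s'$ commute. The linear Darboux theorem, applied to each spin, then provides canonical variables in which
\begin{equation}
z_j=\varepsilon_{aij}P_{ai},\qquad S_{ab}+s\,\delta_{ab}=-\tfrac12(P_{ab}+P_{ba}),\qquad s'=\varpi .
\end{equation}
After a multiple of the curl of $\mathcal{G}$ is added to $\mathcal{D}$, $\bC^{(1)}$ is in normal form.

As $\mathcal{H}^{(1)}$ is invariant under $\delta_\eta$, it depends on $e$ only through $R$. Up to a recombination,
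\begin{equation}
\mathcal{H}^{(1)}=\varpi+k_1R_{aa}+\Delta\left(k_2\varpi+k_3\varphi+k_4P_{aa}\right),
\end{equation}
where $k_1\neq0$ because $S'$ is independent of $S$. The flow of $\int\varpi P_{aa}$ leaves $\bC^{(1)}$ unchanged. It shifts $\varphi$ by $\sigma P_{aa}$ and $R_{aa}$ by $-2\sigma\Delta\varpi$, so the choice $\sigma=k_2/2k_1$ cancels the term in $\Delta\varpi$.

One is left with
\begin{equation}
\mathcal{H}^{(1)}=\varpi+k(\Delta)\varphi+\ell,
\end{equation}
where $\ell$ is a scalar, linear in $R$, $P$, and their derivatives. This last step holds for any number of derivatives. The bracket of $\ell$ with itself is given by an operator that is both antisymmetric and a polynomial in $\Delta$, so it vanishes. Both $\varphi$ and $\ell$ are then constant along the flow of
\begin{equation}
\int\varphi\left[\tfrac12k(\Delta)\varphi+\ell\right].
\end{equation}
This flow is thus affine in its parameter, and local. It preserves $\bC^{(1)}$ because its generator is invariant under $\delta_\eta$. At unit parameter it maps $\mathcal{H}^{(1)}$ to $\varpi$, which gives Eq.~(\ref{eq:normal}). All these steps can be performed smoothly along a trajectory on which the conditions of Sec.~\ref{sec:generic} hold.

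\end{document}
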